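\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Maj}{\mathrm{Maj}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\sT}{\mathsf T}\newcommand{\sH}{\mathsf H}\newcommand{\sG}{\mathsf G}
\newcommand{\sO}{\mathsf O}\newcommand{\sK}{\mathsf K}\newcommand{\sL}{\mathsf L}
\newcommand{\sF}{\mathsf F}

\title{On the randomized query complexity of recursive majority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the recursive majority-of-three function of height $h$, we use the explicit value of a rank-based strategy to prove that every randomized decision tree with error $\varepsilon$ makes at least $(1-2\varepsilon)\,2.644^h$ expected queries on some input. The best previous lower bound was $\Omega(2.59^h)$. We also prove that, as conjectured by Magniez, Nayak, Santha, Sherman, Tardos and Xiao \cite{MNSSTX}, their algorithm, which has growth rate $2.6494\ldots$, is not optimal.
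\end{abstract}

\section{Introduction}
This paper applies stochastic control to an old question in complexity theory, the cost of evaluating recursive majority. A bit is hidden at each of the $3^h$ leaves of a complete ternary tree, and each internal node takes the majority value of its children. An algorithm reads the leaves one at a time, in an order that may be adaptive and random, and must report the value of the root. Its cost is the expected number of leaves read on the worst input.

The function was proposed by Boppana and studied by Saks and Wigderson \cite{SW} in 1986. A deterministic algorithm may have to read all the leaves, whereas evaluating the children in random order costs $(8/3)^h$. Saks and Wigderson observed that $8/3$ can be improved, and the optimal growth rate $\gamma$ has been unknown since. The trivial bound $\gamma\ge2$ was raised to $7/3$ by Jayram, Kumar and Sivakumar \cite{JKS}, to $5/2$ by Magniez, Nayak, Santha and Xiao \cite{MNSX}, to $2.55$ by Leonardos \cite{Leo}, to $2.57143$ in \cite{MNSSTX}, and to $2.59$ by G\"o\"os and Jayram \cite{GJ}. The best known algorithm, from \cite{MNSSTX}, has growth rate $\rho_0=2.649438\ldots$. Its authors conjecture that better algorithms exist.

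We prove that
\[
2.644\le\gamma<\rho_0 .
\]
The lower bound, Theorem \ref{thm:lower}, is the main contribution. It removes about nine tenths of the gap between the previous bounds. The strict upper bound, Theorem \ref{thm:upper}, settles the conjecture that the algorithm of \cite{MNSSTX} is not optimal. We do not determine $\gamma$ exactly. Both proofs can be checked by hand.

Our use of a rank-based strategy is partly inspired by the solution of the four-expert prediction problem by Bayraktar, Ekren and Zhang \cite{BEZ}. They compute the value of a conjectured rank-based control, using that the state moves in one direction at a time and that corrections arise only where ranks collide. They then verify the formula against every other control with a maximum principle. Our argument has two loosely analogous steps. First, we rank the three children of a node by the evidence that they have value $1$, and compute the value of always working on the best unfinished child. This gives the formula \eqref{eq:Lambda}. Second, we verify the formula against all decision trees. The verification rests on Proposition \ref{prop:cone}, an invariance principle for a cone with seven generators.

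Several other ingredients have precedents. The input distribution is that of \cite{JKS}. Separate costs for the values $0$ and $1$ go back to \cite{SW}, and recursively composed dual certificates are the method of \cite{GJ}. The comparison of cost with total variation distance is systematic in \cite{BBGM}. A rank-based rule for the majority of three diffusions was proved optimal by Jacka, Warren and Windridge \cite{JWW}, and the product form of our value function resembles Whittle's formula for bandit problems \cite{Whittle}. Our proofs do not rely on any of these results.

Section \ref{s.problem} fixes the notation and Section \ref{s.results} states the theorems. Section \ref{s.value} explains where the formula comes from. The invariance principle is established in Section \ref{s.cone}, and the theorems are proved in Section \ref{s.proof}.

\section{Statement of the problem}\label{s.problem}
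Let $\Maj_0$ be the identity on $\{0,1\}$. For $h\ge1$, let $\Maj_h$ be the majority of three copies of $\Maj_{h-1}$ on disjoint blocks of variables. A randomized decision tree is a probability distribution over deterministic decision trees. We may assume that no variable is read twice. We write $R_\varepsilon(\Maj_h)$ for the least worst-case expected number of queries of a randomized decision tree that errs with probability at most $\varepsilon$ on every input. Composing algorithms shows that $R_0(\Maj_h)$ is submultiplicative in $h$, so the limit
\[
\gamma:=\lim_{h\to\infty}R_0(\Maj_h)^{1/h}
\]
exists.

The hard distributions $\mu_0$ and $\mu_1$ are defined from the root down. Under $\mu_w$ the root has value $w$, and each internal node independently selects a uniformly random child to disagree with it, while the other two agree. We set $\mu=(\mu_0+\mu_1)/2$.

A leaf of a deterministic decision tree is identified with the subcube $C$ of inputs that reach it. We denote by $|C|$ the number of variables fixed in $C$, and put
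\[
a(C)=\mu_1(C),\qquad b(C)=\mu_0(C).
\]
For $h\ge1$ we write $C=C_1\times C_2\times C_3$, $a_i=a(C_i)$ and $b_i=b(C_i)$. Throughout, $\{i,j,k\}=\{1,2,3\}$ and
\[
\sigma_i=a_jb_k+b_ja_k,\qquad \pi_i=a_ja_k,\qquad \bar\pi_i=b_jb_k .
\]
Then $a(C)=A/3$ and $b(C)=B/3$, where, for each $i$,
\begin{equation}\label{eq:AB}
A=a_i\sigma_i+b_i\pi_i,\qquad B=b_i\sigma_i+a_i\bar\pi_i .
\end{equation}

\section{Main Results}\label{s.results}
\subsection{The lower bound}
\begin{thm}\label{thm:lower}
Let $h\ge0$ and $0\le\varepsilon\le1/2$. A randomized decision tree that computes $\Maj_h$ with error probability at most $\varepsilon$ under $\mu$ makes at least $(1-2\varepsilon)\,2.644^h$ expected queries under $\mu$. In particular,
\[
R_\varepsilon(\Maj_h)\ge(1-2\varepsilon)\,2.644^h .
\]
\end{thm}
The proof is given in Section \ref{s.lower}.

\begin{remark}
In terms of the number $N=3^h$ of variables, the complexity for fixed $\varepsilon<1/2$ now lies between $\Omega(N^{0.885})$ and $O(N^{0.887})$. The previous lower bound was $\Omega(N^{0.866})$.
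\end{remark}

\begin{remark}
The bound of \cite{GJ} holds for conical juntas, that is, nonnegative combinations $\sum_Cw_C\mathbf 1_C$ of subcubes. Theorem \ref{thm:lower} does not extend to them. Let $f_1,f_2,f_3$ be the values of the children of the root, let $y_1,y_2,y_3$ be the values of the children of child $k$, and put
\[
g_k=\tfrac13\Big(\textstyle\sum_l(1-y_l)+\mathbf 1_{\{y_1+y_2+y_3=1\}}+y_1y_2y_3\Big).
\]
Then $g_k=1$ if $f_k=0$ and $g_k=1/3$ if $f_k=1$. Hence $\Maj_h=f_1f_2g_3+f_1f_3g_2+f_2f_3g_1$. Iterating this identity and its complement gives a conical junta whose average degree $d_h=\sum_Cw_C|C|\mu_1(C)$ satisfies $d_h=2d_{h-1}+\frac53d_{h-2}$. Its growth rate is $1+\sqrt{8/3}<2.633$. Any proof of Theorem \ref{thm:lower} must therefore use the tree structure. Ours does so in \eqref{eq:sub}.
\end{remark}

\subsection{A better algorithm}
Let $\rho_0=2.649438\ldots$ be the positive root of
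\begin{equation}\label{eq:cubic}
81\rho^3-123\rho^2-231\rho-31=0 .
\end{equation}
This is the growth rate of the algorithm of \cite{MNSSTX}.

\begin{thm}\label{thm:upper}
There is $\rho<\rho_0$ such that $R_0(\Maj_h)=O(\rho^h)$.
\end{thm}
The proof is given in Section \ref{s.upper}.

\begin{remark}
The gain that we obtain is extremely small and does not affect the displayed digits of $\rho_0$. It also has a different source from the one suggested in \cite{MNSSTX}, which was to sample deeper descendants. We instead stop sampling in one rare situation.
\end{remark}

\section{Value for the rank-based strategy}\label{s.value}
This section is heuristic. It motivates the definitions of Section \ref{s.cone} and is not used in any proof.

\subsection{Analysis}
Describe what is known about a child of the root by its pair $(a,b)$, up to scaling. An untouched child is $\sO=(1,1)$. A child certified to be $1$ is $\sT=(1,0)$, and one certified to be $0$ is $\sF=(0,1)$. Evaluating one of its own children turns $\sO$ into $\sH=(2,1)$ or $\sL=(1,2)$. Suppose for now that the only moves are
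\begin{equation}\label{eq:moves}
\sO\to\tfrac13\sH+\tfrac13\sL,\qquad \sH\to2\sT+\sF,\qquad \sL\to\sT+2\sF .
\end{equation}
Each move conserves $a$ and $b$. Let $p$ and $q$ be the remaining cost of evaluating the child under $\mu_1$ and under $\mu_0$, weighted by $a$ and by $b$ respectively. Normalize so that $p(\sO)=q(\sO)=1$, and put $\theta=p(\sH)=q(\sL)$.

Suppose that the root has value $1$. By \eqref{eq:AB}, work on child $i$ is charged through the decrease of $p_i\sigma_i+q_i\pi_i$. The total cost is therefore
\[
\Lambda=\sum_i(p_i\sigma_i+q_i\pi_i)-V,
\]
where $V$ is the total amount of $q$ left unspent in the third child when the other two reach $\sT$. The rank-based strategy orders the states as $\sH>\sO>\sL$ and always works on an unfinished child of highest rank.

\subsection{The explicit value}
The function $V$ is conserved by the moves of this strategy, and it equals $q(x)$ at the final states $(\sT,\sT,x)$ with $x\in\{\sO,\sL,\sF\}$. Let $s$ be the mass with which a child reaches $\sT$ without passing through $\sL$. Thus $s(\sT)=1$, $s(\sH)=2$, $s(\sO)=2/3$ and $s(\sL)=s(\sF)=0$.

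The first two moves in \eqref{eq:moves} conserve $s$, and the third increases it. However, the strategy makes the third move only when another child is at $\sL$ or $\sF$, so it conserves the product $s_1s_2s_3$. Matching the final values gives
\[
V=\theta a_1a_2a_3-\nu s_1s_2s_3,\qquad \nu=\tfrac32(\theta-1).
\]
Any other control can only increase the product on average. This is what makes a verification possible.

Now let $\lambda$ be the growth factor per level. Seen from one level higher, $(\sO,\sO,\sO)$ is $3\sO$ and $(\sT,\sO,\sO)$ is $\sH$. This requires
\[
3\lambda=9-\theta+\tfrac8{27}\nu,\qquad \theta\lambda=4-\theta+\tfrac49\nu,
\]
which gives $27\lambda^2-68\lambda-9=0$, or $\lambda=2.6445\ldots$.

A real algorithm has many more moves than \eqref{eq:moves}, so we must extend $s$ to all subcubes. The values above are those of $(a-e/3)^+$, where $e$ is the probability of the subcube when all three children are drawn from $\mu_0$. With this extension, two more states and slightly weaker constants are enough for the verification.

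\section{Characterization of the reachable states}\label{s.cone}
From now on the arguments are rigorous. We fix
\begin{equation}\label{eq:const}
\lambda=2.644,\qquad\theta=1.12,\qquad\nu=0.1755,
\qquad\text{so that}\qquad 9-\theta+\tfrac8{27}\nu=3\lambda .
\end{equation}
All terminating decimals in this section are exact unless stated otherwise.

\subsection{The state of a subcube}
Let $\cS$ be the cone of vectors $\xi=(a,b,p,q,s,t)\in\mathbb R^6$ with $0\le s\le a$ and $0\le t\le b$. For $\xi_1,\xi_2,\xi_3\in\cS$, define $A$ and $B$ by \eqref{eq:AB}, and set
\begin{equation}\label{eq:Lambda}
\begin{split}
\Lambda&=\sum_i(p_i\sigma_i+q_i\pi_i)-\theta a_1a_2a_3+\nu s_1s_2s_3,\\
\bar\Lambda&=\sum_i(q_i\sigma_i+p_i\bar\pi_i)-\theta b_1b_2b_3+\nu t_1t_2t_3 .
\end{split}
\end{equation}
These define a symmetric map from $\cS^3$ to $\cS$,
\[
M(\xi_1,\xi_2,\xi_3)=\Big(A,\ B,\ \frac\Lambda\lambda,\ \frac{\bar\Lambda}\lambda,\ (A-b_1b_2b_3)^+,\ (B-a_1a_2a_3)^+\Big).
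\]
The following seven elements of $\cS$ are called \emph{generators}.
\[
\begin{array}{c|cccccc}
 &a&b&p&q&s&t\\\hline
\sT&1&0&0&0&1&0\\
\sH&2&1&1.12&0.76&2&0\\
\sG&5&4&4.129&3.61&4&2\\
\sO&1&1&1&1&2/3&2/3\\
\sK&4&5&3.61&4.129&2&4\\
\sL&1&2&0.76&1.12&0&2\\
\sF&0&1&0&0&0&1
\end{array}
\]
The \emph{reflection} $(a,b,p,q,s,t)\mapsto(b,a,q,p,t,s)$ commutes with $M$ and reverses this list. Every generator satisfies
\begin{equation}\label{eq:gen}
q+\nu s\le\theta a,\qquad p,q\ge0,\qquad p+q\le2\min(a,b).
\end{equation}

\begin{defn}
The state $\xi(C)$ of a subcube $C$ is defined by induction on the height. At height $0$ it is $\sO$, $\sT$ or $\sF$ according as the variable is free, fixed to $1$ or fixed to $0$. At height $h\ge1$,
\[
\xi(C)=\tfrac13M\big(\xi(C_1),\xi(C_2),\xi(C_3)\big).
\]
We write $p(C)$, $q(C)$, $s(C)$ and $t(C)$ for its last four coordinates.
\end{defn}
By \eqref{eq:AB}, the first two coordinates of $\xi(C)$ are $a(C)$ and $b(C)$. By \eqref{eq:const}, $M(\sO,\sO,\sO)=3\sO$, so the full cube has state $\sO$ at every height.

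\subsection{An invariance principle}
For $\xi,\xi^*\in\cS$, write $\xi\preceq\xi^*$ if $a=a^*$, $b=b^*$ and
\[
p\le p^*,\qquad q\le q^*,\qquad q+\nu s\le q^*+\nu s^*,\qquad p+\nu t\le p^*+\nu t^* .
\]
This relation is transitive, and it is preserved by sums, nonnegative multiples and the reflection. Let $\cK$ be the convex cone of all $\xi\in\cS$ such that $\xi\preceq\xi^*$ for some nonnegative combination $\xi^*$ of generators.

\begin{prop}\label{prop:cone}
The map $M$ sends $\cK^3$ into $\cK$. Consequently, every subcube $C$ has $\xi(C)\in\cK$ and
\begin{equation}\label{eq:pq}
p(C)+q(C)\le2\min\big(a(C),b(C)\big).
\end{equation}
\end{prop}

\begin{proof}
The consequences follow from the first assertion by induction on the height, using \eqref{eq:gen} and the superadditivity of $\min(a,b)$. We prove the first assertion in three steps.

\emph{Step 1: reduction to generators.} Let $\xi_1\preceq\xi_1^*$ and $\xi_2,\xi_3\in\cS$. Write $\Delta$ for the change in a coordinate when $\xi_1$ is replaced by $\xi_1^*$. Then $\Lambda$ changes by
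\[
\sigma_1\,\Delta p+(a_2a_3-s_2s_3)\,\Delta q+s_2s_3\,(\Delta q+\nu\Delta s)\ge0 .
\]
By reflection, $\bar\Lambda$ does not decrease either. The other four coordinates of $M$ do not change. Hence $M$ is monotone for $\preceq$ in each argument.

In each argument, $M$ is also positively homogeneous. Its first four coordinates are additive and its last two are subadditive, so
\[
M(\xi_1+\xi_1',\xi_2,\xi_3)\preceq M(\xi_1,\xi_2,\xi_3)+M(\xi_1',\xi_2,\xi_3).
\]
It therefore suffices to show that $M(\xi_1,\xi_2,\xi_3)\in\cK$ when the $\xi_i$ are generators. There are $84$ unordered triples, and we need only one from each pair exchanged by the reflection.

\emph{Step 2: a sufficient condition.} Suppose that
\begin{equation}\label{eq:test}
A\ge B\qquad\text{and}\qquad\max(\Lambda,\bar\Lambda)\le2.489\,B .
\end{equation}
Since $2.489<\lambda(1-\nu/3)$, the coordinates of $M$ then satisfy $p,q\le(1-\nu/3)B$. They also satisfy $s\le A$ and $t\le B$. It follows that
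\[
M\preceq(A,\ B,\ B,\ B,\ A-B/3,\ 2B/3)=B\,\sO+(A-B)\,\sT,
\]
and so $M\in\cK$.

This covers the $19$ triples with at least two entries in $\{\sT,\sF\}$. Indeed, $(\sT,\sT,x)$ has $B=\bar\Lambda=0$ and $\Lambda=q(x)-\theta a(x)+\nu s(x)\le0$ by \eqref{eq:gen}. The triple $(\sT,\sF,x)$ has $(A,B,\Lambda,\bar\Lambda)=(a,b,p,q)(x)$. After a reflection we may assume that $A\ge B$, and then \eqref{eq:gen} gives \eqref{eq:test}.

\emph{Step 3: the remaining triples.} There are $30$ triples with exactly one entry in $\{\sT,\sF\}$, and they form $15$ reflection classes. There are $35$ triples with no such entry. Three of them, $\sO\sO\sO$, $\sH\sO\sL$ and $\sG\sO\sK$, are fixed by the reflection, so they form $19$ classes. The two tables below contain one triple from each of these $34$ classes, evaluated by substitution in \eqref{eq:AB} and \eqref{eq:Lambda}.

The following $19$ triples satisfy \eqref{eq:test}.
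{\small
\[
\begin{array}{c|rrrr||c|rrrr}
 &A&B&\Lambda&\bar\Lambda& &A&B&\Lambda&\bar\Lambda\\\hline
\mathsf{THH}&4&1&1.502&1.520&\mathsf{HHK}&36&24&57.960&47.006\\
\mathsf{THG}&13&4&9.833&6.650&\mathsf{HHL}&12&9&17.280&15.080\\
\mathsf{THK}&14&5&12.250&7.929&\mathsf{HGK}&102&81&194.034&170.462\\
\mathsf{THL}&5&2&3.760&2.640&\mathsf{HGL}&33&30&57.225&54.548\\
\mathsf{TGK}&41&20&49.174&34.566&\mathsf{HOK}&22&19&45.716&41.837\\
\mathsf{TGL}&14&8&14.908&11.700&\mathsf{HOL}&7&7&13.400&13.400\\
\mathsf{TOL}&3&2&3.760&3.120&\mathsf{HKK}&96&90&189.668&182.112\\
\mathsf{TKK}&40&25&51.914&41.290&\mathsf{GGK}&285&264&624.219&597.308\\
\mathsf{TKL}&13&10&15.149&13.858&\mathsf{GOK}&61&61&144.272&144.272\\
\mathsf{TLL}&4&4&4.160&4.480&&&&&
\end{array}
\]}
For the other $15$ triples we give the last two coordinates $s,t$ of $M$, together with a combination $\xi^*$ of generators that has $(a^*,b^*)=(A,B)$. The columns $\lambda p^*$ and $\lambda q^*$ are rounded down.
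{\footnotesize\setlength{\arraycolsep}{2.6pt}
\[
\begin{array}{c|rrrrrr|c|rrrr}
 &A&B&\Lambda&\bar\Lambda&s&t&\xi^*&\lambda p^*&\lambda q^*&s^*&t^*\\\hline
\mathsf{THO}&3&1&2.874&1.760&3&0&\sH+\sT&2.961&2.009&3&0\\
\mathsf{TGG}&40&16&43.940&28.880&40&0&16\sH+8\sT&47.380&32.151&40&0\\
\mathsf{TGO}&9&4&11.607&7.610&9&0&4\sH+\sT&11.845&8.037&9&0\\
\mathsf{TOO}&2&1&2.958&2.000&2&0&\sH&2.961&2.009&2&0\\
\mathsf{TOK}&9&5&12.493&9.129&9&1&4\sH+\sO&14.489&10.681&26/3&2/3\\
\mathsf{HHH}&12&6&15.004&11.360&11&0&6\sH&17.767&12.056&12&0\\
\mathsf{HHG}&36&21&55.684&42.809&32&1&15\sH+6\sO&60.283&46.005&34&4\\
\mathsf{HHO}&8&5&13.748&10.680&7&1&3\sH+2\sO&14.171&11.316&22/3&4/3\\
\mathsf{HGG}&105&72&192.970&157.292&89&22&33\sH+39\sO&200.838&169.427&92&26\\
\mathsf{HGO}&23&17&46.223&38.799&19&7&6\sH+11\sO&46.851&41.140&58/3&22/3\\
\mathsf{HOO}&5&4&10.916&9.520&4&2&\sG&10.917&9.544&4&2\\
\mathsf{GGG}&300&240&637.462&561.116&236&115&60\sH+180\sO&653.596&596.486&240&120\\
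\mathsf{GGO}&65&56&149.294&136.560&49&31&9\sH+47\sO&150.919&142.352&148/3&94/3\\
\mathsf{GOO}&14&13&34.580&33.025&10&8&\sH+12\sO&34.689&33.737&10&8\\
\mathsf{OOO}&3&3&7.932&7.932&2&2&3\sO&7.932&7.932&2&2
\end{array}
\]}
In every row $\Lambda\le\lambda p^*$ and $\bar\Lambda\le\lambda q^*$. In every row except $\mathsf{TOK}$ we also have $s\le s^*$ and $t\le t^*$, so $M\preceq\xi^*$. In the row $\mathsf{TOK}$ we have $s-s^*=t-t^*=1/3$, while $\lambda p^*-\Lambda$ and $\lambda q^*-\bar\Lambda$ both exceed $1>\lambda\nu/3$. Thus $M\preceq\xi^*$ in that row too.
\end{proof}

\section{Verification and proof of the main theorems}\label{s.proof}
The next proposition shows that the decrease of $p$ and $q$ bounds the cost of any decision tree, whether or not the tree computes $\Maj_h$.

\begin{prop}\label{prop:cost}
For every deterministic decision tree on $3^h$ variables, with sums taken over its leaves,
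\begin{equation}\label{eq:cost}
\begin{split}
\sum_C|C|\,a(C)&\ge\lambda^h\Big(1-\sum_Cp(C)\Big),\\
\sum_C|C|\,b(C)&\ge\lambda^h\Big(1-\sum_Cq(C)\Big).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
We use induction on $h$. For $h=0$ both sides are $0$ if the variable is not read, and both are $1$ if it is. Let $h\ge1$. By symmetry between the values $0$ and $1$, it is enough to prove the first inequality. A subscript $i$ denotes a coordinate of $\xi(C_i)$.

First we claim that
\begin{equation}\label{eq:sub}
\sum_Ca_1a_2a_3=1,\qquad\sum_Cs_1s_2s_3\ge\frac8{27}.
\end{equation}
The equality holds because the leaves partition the cube and $a_1a_2a_3=\mu_1^{\otimes3}(C)$. For the inequality, observe that $s(D)\le s(D^0)+s(D^1)$ whenever a query splits a subcube $D$ into $D^0$ and $D^1$. At height $0$ this reads $2/3\le1$. At greater heights it holds because
\[
s(D)=\big(\mu_1(D)-\tfrac13\mu_0^{\otimes3}(D)\big)^+
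\]
is the positive part of an additive set function. A query splits exactly one of $C_1,C_2,C_3$, and $s\ge0$. Hence $\sum_Cs_1s_2s_3$ cannot decrease as the tree is grown from its root, where the sum is $(2/3)^3$. This proves \eqref{eq:sub}.

Next fix $i$, and fix inputs $y$ and $z$ for the blocks $j$ and $k$. The subcubes $C_i$, over the leaves $C$ with $y\in C_j$ and $z\in C_k$, are the leaves of a decision tree on block $i$. We apply the induction hypothesis to that tree. Average the first inequality of \eqref{eq:cost} over $(y,z)\sim\mu_1\otimes\mu_0$ and over $(y,z)\sim\mu_0\otimes\mu_1$, and add the results. Average the second over $(y,z)\sim\mu_1\otimes\mu_1$. This gives
\[
\sum_C|C_i|\,a_i\sigma_i\ge\lambda^{h-1}\Big(2-\sum_Cp_i\sigma_i\Big),\qquad
\sum_C|C_i|\,b_i\pi_i\ge\lambda^{h-1}\Big(1-\sum_Cq_i\pi_i\Big).
\]
Now add these inequalities and sum over $i$. We have $|C|=\sum_i|C_i|$, and $a_i\sigma_i+b_i\pi_i=3a(C)$ by \eqref{eq:AB}. Using $\Lambda=3\lambda p(C)$, then \eqref{eq:sub}, and then \eqref{eq:const}, we obtain
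\begin{align*}
3\sum_C|C|\,a(C)
&\ge\lambda^{h-1}\Big(9-\sum_C\big(3\lambda p(C)+\theta a_1a_2a_3-\nu s_1s_2s_3\big)\Big)\\
&\ge\lambda^{h-1}\Big(9-\theta+\frac8{27}\nu-3\lambda\sum_Cp(C)\Big)
=3\lambda^h\Big(1-\sum_Cp(C)\Big).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{s.lower}
Consider a deterministic tree whose error probability under $\mu$ is $\delta$. Whatever it outputs at the leaf $C$, that leaf contributes at least $\frac12\min(a(C),b(C))$ to $\delta$. Averaging the two inequalities in \eqref{eq:cost} and applying \eqref{eq:pq} gives
\[
\sum_C|C|\,\mu(C)\ge\lambda^h\Big(1-\sum_C\min\big(a(C),b(C)\big)\Big)\ge\lambda^h(1-2\delta).
\]
The left side is the expected number of queries under $\mu$. The right side is affine in $\delta$, so the inequality passes to randomized trees by averaging. \qed

\subsection{Proof of Theorem \ref{thm:upper}}\label{s.upper}
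Let $J=15$. We define zero-error routines $E,D_0,\ldots,D_J$. The routine $E$ evaluates an untouched node. Each $D_j$ evaluates a node one of whose children is known to have value $w$, the other two being untouched. At heights at most $1$, the routines read all remaining variables. At greater heights they evaluate children in the order given below, and stop as soon as two children are known to agree.

To take a \emph{hint} for a child $y$ means to evaluate a uniformly random child of $y$ by $E$. For a fixed input, the hint differs from the value of $y$ with probability $0$ or $1/3$. In that event we call it wrong.
\begin{itemize}
\item $D_0$ evaluates the two remaining children by $E$, in random order.
\item $D_j$, for $j\ge1$, names the two remaining children $y,z$ in random order and takes a hint for $y$. If the hint equals $w$, it evaluates $y$ by $D_{j-1}$ and then $z$ by $E$. Otherwise it evaluates $z$ by $E$ and then $y$ by $D_J$.
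\item $E$ names the children $y_1,y_2,y_3$ in random order and takes hints for $y_1$ and $y_2$. If the hints differ, it evaluates $y_3$, then the child whose hint equals the value of $y_3$, and then the remaining child. If the hints agree, it evaluates $y_1$ first. It continues with $y_2,y_3$ if the hint for $y_1$ was right, and with $y_3,y_2$ otherwise. It uses $D_J$ for $y_1$ and $y_2$, and $E$ for $y_3$.
\end{itemize}
If all the $D_j$ are replaced by a single routine that always takes a hint, this is the algorithm of \cite{MNSSTX}. The counter $j$ is the only new feature.

\emph{Step 1: the cost of the routines.} Given $\rho,m,n>0$, put $m_0=3/(2\rho)$ and $n_0=2/\rho$, and define
\begin{equation}\label{eq:mn}
\rho\,m_j=\frac1\rho+\frac23+\frac{m_{j-1}}3+\frac{n_{j-1}+n}6,\qquad
\rho\,n_j=\frac1\rho+1+\frac{2m+n_{j-1}}3 .
\end{equation}
Suppose that
\begin{gather}
m_J\le m,\qquad n_J\le n,\qquad \frac2\rho+\frac{23+26m+18n}{27}\le\rho,\label{eq:closed}\\
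m,\,m_j\in(0.5,0.6)\quad\text{and}\quad n,\,n_j\in(0.7,0.8)\qquad\text{for }0\le j\le J.\label{eq:box}
\end{gather}
We claim that there is a constant $\kappa$ for which the following holds on every input of every height $h$. The expected cost of $E$ is at most $\kappa\rho^h$. The expected cost of $D_j$ is at most $\kappa m_j\rho^h$ if the node has value $w$, and at most $\kappa n_j\rho^h$ otherwise.

Choose $\kappa$ so that the claim holds for $h\le1$. For $h\ge2$ we use induction and measure costs in units of $\kappa\rho^{h-1}$. A hint then costs at most $1/\rho$, and a call of $E$ on a child costs at most $1$. A call of $D_j$ on a child costs at most $m_j$ after a right hint and at most $n_j$ after a wrong one.

The routine $D_0$ costs at most $3/2$ if the node has value $w$, and at most $2$ otherwise, as required.

For $D_j$ with $j\ge1$, write $\bar w=1-w$. The cost after the hint is bounded as follows.
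\[
\begin{array}{c|cccc}
\text{values of }(y,z)&(w,w)&(w,\bar w)&(\bar w,w)&(\bar w,\bar w)\\\hline
\text{right hint}&m_{j-1}&m_{j-1}&1&1+m\\
\text{wrong hint}&1&1+n&1+n_{j-1}&1+n_{j-1}
\end{array}
\]
By \eqref{eq:box}, a wrong hint never lowers the bound, so we may give it probability $1/3$. If the node has value $\bar w$, the last column gives the total $\rho n_j$. If the node has value $w$, then either the first column applies, or the second and third apply with probability $1/2$ each. The first column is entrywise at most each of those two, and their average gives the total $\rho m_j$.

For $E$ we may assume by symmetry that the node has value $1$. The cost after the two hints is bounded as follows, according to which hints are wrong.
\[
\begin{array}{c|cccc}
y_1y_2y_3&\text{neither}&\text{first only}&\text{second only}&\text{both}\\\hline
110&2m&1+m+n&1+m+n&1+2n\\
101&1+m&1+n&1+m+n&1+2n\\
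011&1+m&1+m+n&1+m+n&1+2n\\
111&2m&1+m&1+m&1+n
\end{array}
\]
Again, an additional wrong hint never lowers the bound. The hints are independent given the input and the order, so we may use the column weights $(4,2,2,1)/9$. The last row is entrywise at most each of the others. If the children are not unanimous, the first three rows are equally likely, and their average is $(23+26m+18n)/27$. By \eqref{eq:closed}, the total cost is at most $\rho$. This proves the claim.

\emph{Step 2: the choice of parameters.} Start with $\rho=\rho_0$ and
\[
m=\frac{6\rho+10}{9\rho^2-6\rho-1}=0.55957\ldots,\qquad
n=\frac{9\rho+10+3/\rho}{9\rho^2-6\rho-1}=0.75578\ldots.
\]
With these formulas, $(m,n)$ is a fixed point of the recursion \eqref{eq:mn}. Equality in the last condition of \eqref{eq:closed} reduces to \eqref{eq:cubic}, so it holds. Subtracting the fixed point equations from \eqref{eq:mn} gives
\begin{equation}\label{eq:jordan}
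n_j-n=\frac{n_0-n}{(3\rho)^j},\qquad
m_j-m=\frac{(m_0-m)+\frac j2(n_0-n)}{(3\rho)^j}.
\end{equation}
Here $m_0=0.56615\ldots$ and $n_0=0.75487\ldots$, so that
\[
0<m_0-m<0.0066,\qquad-0.001<n_0-n<-0.0009 .
\]
It follows from \eqref{eq:jordan} that \eqref{eq:box} holds and that $n_J<n$. Since $\frac{15}2\cdot0.0009>0.0066$, we also have $m_J<m$.

The numbers $m_j$ and $n_j$ depend continuously on $(\rho,m,n)$. Decreasing $m$ slightly therefore makes all three inequalities in \eqref{eq:closed} strict and preserves \eqref{eq:box}. These conditions then remain true for some $\rho<\rho_0$, and Step 1 gives $R_0(\Maj_h)\le\kappa\rho^h$. \qed

\section{Concluding Remarks}
We computed the value \eqref{eq:Lambda} of a rank-based strategy and verified it against all decision trees through Proposition \ref{prop:cone}. Together with Theorem \ref{thm:upper}, this confines $\gamma$ to an interval of length less than $0.0055$.

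The exact value remains open. The model of Section \ref{s.value} assumes that taking a hint for a node and then finishing it costs the same as evaluating it directly. For the algorithm of Section \ref{s.upper} it costs about $0.24\%$ more, and our lower bound does not charge for this difference. For that reason we expect, without proof, that $\gamma$ is much closer to $\rho_0$ than to $2.644$. A proof along the present lines would need a state that also records whether a hint has been taken.

\end{document}
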